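\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[numberlike=theorem]{proposition}
\declaretheorem[numberlike=theorem]{lemma}
\declaretheorem[numberlike=theorem,style=definition]{examples}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\re}{Re}

\title{The error term in curve counting\\ on the one-holed torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of geodesics of length at most $L$ in a mapping class group orbit on a hyperbolic one-holed torus need not be $cL^2+O(L)$. This disproves the inverse function conjecture of Chas. Every hyperbolic metric has counterexamples, and for almost every metric we determine all of them.
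\end{abstract}

\section{Introduction}

Fix an oriented torus $T$ with one boundary component, and free generators $\ta,\tb$ of $\pi_1(T)$. They identify $H_1(T;\ZZ)$ with $\ZZ^2$ and the mapping class group with $\Gamma=\SL_2(\ZZ)$. A \emph{curve} is an unoriented free homotopy class that cannot be pushed into the boundary. A \emph{metric} $X$ is a marked hyperbolic structure with geodesic boundary of length $\ell_\partial\ge0$, where $\ell_\partial=0$ means a cusp. Metrics with given $\ell_\partial$ form the Teichm\"uller space $\mathcal T(\ell_\partial)$. Writing $\ell_X$ for geodesic length, put
\[
N_X(\gamma,L)=\#\{\alpha\in\Gamma\cdot\gamma\mid \ell_X(\alpha)\le L\}.
\]

List the lengths in the orbit as $\ell_1\le\ell_2\le\cdots$. Chas \cite[Conjecture 2]{Chas} conjectured that, for every curve and every metric, $\ell_k$ stays within bounded distance of a multiple of $\sqrt k$. Equivalently, for some $c>0$,
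\begin{equation}\label{C}
N_X(\gamma,L)=cL^2+O(L).\tag{C}
\end{equation}
We show that this is false.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every metric $X$, the estimate \eqref{C} fails for $\gamma=\ta^n\tb^2$ whenever $n$ is odd and large enough. On the modular torus it fails for every odd $n\ge5$.
\end{restatable}

The experiments in \cite{Chas} cover the curves with at most three self-intersections, and $\ta^5\tb^2$ has four.

To say which curves fail, we attach a polygon to each curve. Let $\mathcal P\subset\ZZ^2$ be the set of primitive vectors. Each $v\in\mathcal P$ is the class of a unique oriented simple closed geodesic, and the lengths of these geodesics extend to a strictly convex norm $\|\cdot\|$ on $\RR^2$. This is due to McShane and Rivin \cite{MR1}, whose cut-and-paste argument also applies with geodesic boundary.

\begin{restatable}{proposition}{polygon}\label{prop:polygon}
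For every curve $\gamma$ there is a unique convex lattice polygon or segment $\Pi_\gamma=-\Pi_\gamma$ such that, for every metric $X$ and uniformly in $g\in\Gamma$,
\[
\ell_X(g\gamma)=\max_{\eta\in\Pi_\gamma}\|g\eta\|+O(1).
\]
\end{restatable}

Let $\Pi=-\Pi$ be a convex lattice polygon with non-empty interior. Write a vertex as $\eta=dv$, with $v\in\mathcal P$ and $d=d(\eta)\ge1$, and choose $v'\in\ZZ^2$ with $\det(v,v')=1$. The set
\[
I_\eta=[y_\eta^-,y_\eta^+]=\{y\in\RR\mid \det(\cdot,v'+yv)\text{ attains its maximum on $\Pi$ at }\eta\}
\]
is an interval with rational endpoints, well defined up to integer translation. Put
\[
w_d(y)=\sum_{\eta:\,d(\eta)=d}\#\bigl(I_\eta\cap(y+\ZZ)\bigr).
\]
We call $\gamma$ \emph{balanced} if $\Pi_\gamma$ is a segment, or if each function $w_d$ of $\Pi_\gamma$ is constant on the irrationals.

\begin{restatable}{theorem}{dichotomy}\label{thm:dichotomy}
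Fix $\ell_\partial\ge0$. For almost every $X\in\mathcal T(\ell_\partial)$, a curve satisfies \eqref{C} if and only if it is balanced. An unbalanced curve violates \eqref{C} on an open set of metrics of full measure.
\end{restatable}

\begin{examples}\label{ex}
The polygons below are computed in Section \ref{sec:polygons}.
\begin{center}
\begin{tabular}{c|c|c|c}
\toprule
$\gamma$ & vertices of $\Pi_\gamma$ & intervals $I_\eta$ & balanced\\
\midrule
$\ta$ & $\pm(1,0)$ & & yes\\
$\ta^3\tb^2$ & $\pm(3,2),\ \pm(1,0)$ & $[-1,0],\ [1,2]$ & yes\\
$\ta^n\tb^2$, $n\ge5$ odd & $\pm(n,2),\ \pm(n-2,0)$ & $[-\frac12-\frac1{2n-4},-\frac12+\frac1{2n-4}],\ [1,n-1]$ & no\\
$\ta^3\tb^3$ & $\pm(1,-1),\ \pm(3,3)$ & $[\frac13,\frac23],\ [-2,1]$ & no\\
\bottomrule
\end{tabular}
\end{center}
\end{examples}

The negative statements in both theorems come from a test that involves finitely many simple geodesics. For a basis $(v,v')$ as above, the convex function $x\mapsto\|v'+xv\|$ has asymptotes $\|v\|(x-\theta_-)$ at $+\infty$ and $\|v\|(\theta_+-x)$ at $-\infty$. Modulo $1$, the numbers $\theta_\pm=\theta_\pm(v)$ depend only on $\pm v$. Define
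\[
W_d(\theta)=\sum_{\eta:\,d(\eta)=d}\log\left|\frac{\sin\pi(y_\eta^+-\theta)}{\sin\pi(y_\eta^--\theta)}\right|,
\qquad
J(L_0)=\sum_{\substack{d\ge1,\ v\in\mathcal P\\ d\|v\|=L_0}}\bigl(W_d(\theta_-(v))-W_d(\theta_+(v))\bigr).
\]
We call $L_0$ \emph{regular} if, whenever $d(\eta)\|v\|=L_0$, neither of $\theta_\pm(v)$ is congruent to $0$, $y_\eta^-$ or $y_\eta^+$ modulo $1$.

\begin{restatable}{theorem}{criterion}\label{thm:criterion}
Suppose that $\Pi_\gamma$ has non-empty interior and that $J(L_0)\ne0$ for some regular $L_0$. Then $\limsup_{L\to\infty}|N_X(\gamma,L)-cL^2|/L=\infty$ for every $c$.
\end{restatable}

For the proof we study the distribution of $\det(p,gq)$, where $p$ runs over the unit circle of $\|\cdot\|$ and $q$ over the polygon dual to $\Pi_\gamma$, and we sum over $g\in\Gamma$. Near $0$ this sum reproduces a Hilbert transform of the counting error. At $1/L_0$ it jumps by a multiple of $J(L_0)$, and the Hilbert transform of a jump is unbounded. These facts are proved in Section \ref{sec:densities}. In Section \ref{sec:spectral} we show that the sum is almost periodic on a logarithmic scale, up to an Eisenstein term, with frequencies coming from the Maass cusp forms of $\SL_2(\ZZ)$. The singularity therefore recurs at arbitrarily large lengths, as we make precise in Section \ref{sec:counting}.

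We do not estimate the rate of divergence, and we do not describe the exceptional null set in Theorem \ref{thm:dichotomy}.

\subsection*{Related work}

The asymptotic $N_X(\gamma,L)\sim cL^2$ for arbitrary curves is due to Erlandsson and Souto \cite{ES} and to Mirzakhani \cite{Mir}. On closed surfaces, power-saving error terms were obtained by Eskin, Mirzakhani and Mohammadi \cite{EMM} for simple curves and by Arana-Herrera \cite{AH} for filling curves.

For simple curves on the modular torus, Zagier \cite{Zag} bounded the error by $O(L\log^2L)$. McShane and Rivin \cite{MR1,MR2} obtained $O(L\log L)$ on every cusped torus, and showed that their norm has a corner in each rational direction. Risager \cite{Ris} recently reached $O(L/\sqrt{\log L})$ on the modular torus. With Lemmas \ref{lem:reduction} and \ref{lem:vertex}, his theorem gives \eqref{C} for all balanced curves on that surface. Theorem \ref{thm:main} shows that it cannot extend to all curves. We know of no earlier lower bound of this kind for non-simple curves.

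The polygon $\Pi_\gamma$ is a planar form of the Newton polytope of March\'e and Simon \cite{MS}. Baroni, Fisac and Liu \cite{BFL} treated a different conjecture from \cite{Chas}, about word length. They cut an orbit into finitely many regions, on each of which one resolution of the crossings carries the length. Lemma \ref{lem:vertex} is a hyperbolic version of that decomposition. Their formula for $\ta^3\tb^3$ contains a term that is not an ordinary totient function, which reflects the lack of balance.

Phillips and Rudnick \cite{PR} used almost periodicity to prove lower bounds in the hyperbolic circle problem; see also \cite{Cha}. We use the same recurrence principle. Their large values come from the local Weyl law, while ours come from the corners of the norm.

\section{Resolution polygons}\label{sec:polygons}

Implied constants may depend on the metric and on the curve or polygon.

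\paragraph{Corners}
Let $(v,v')$ be a basis of $\ZZ^2$ of determinant one, and put $\ell=\|v\|$ and $\lambda=e^{\ell/2}$. The basis is represented by a pair of free generators of $\pi_1(T)$. Lift their holonomies to $\mathsf A=\operatorname{diag}(\lambda,\lambda^{-1})$ and $\mathsf B=(b_{ij})\in\SL_2(\RR)$ with $\tr\mathsf B>0$. The identity $\tr[\mathsf A,\mathsf B]=-2\cosh(\ell_\partial/2)$ reads
\begin{equation}\label{eq:b}
b_{11}b_{22}-1=b_{12}b_{21}=\frac{\cosh^2(\ell_\partial/4)}{\sinh^2(\ell/2)}.
\end{equation}
So $b_{11},b_{22}>0$. Set $H(x)=\|v'+xv\|$. The element $\mathsf A^n\mathsf B$ is simple, hence $2\cosh(H(n)/2)=b_{11}\lambda^n+b_{22}\lambda^{-n}$. Letting $n\to\pm\infty$ gives
\begin{equation}\label{eq:theta}
\theta_-=-\frac2\ell\log b_{11},\quad \theta_+=\frac2\ell\log b_{22},\quad
\theta_+-\theta_-=\delta(\ell):=\frac2\ell\log\Bigl(1+\frac{\cosh^2(\ell_\partial/4)}{\sinh^2(\ell/2)}\Bigr).
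\end{equation}
By convexity, $H(x)-\ell(x-\theta_-)$ decreases to $0$ as $x\to+\infty$, and symmetrically at $-\infty$. Replacing $v'$ by $v'+nv$ subtracts $n$ from $\theta_\pm$. With $\theta=(\theta_-+\theta_+)/2$, the pair $(\ell,\ell\theta)$ is a system of Fenchel--Nielsen coordinates, up to the sign of the twist.

\polygon*

\begin{proof}
Take a generic representative of $\gamma$ with $n$ double points, and resolve them in all $2^n$ ways. Give an outcome with $j$ contractible components the coefficient $(-1)^n(-2)^j$, delete those components, and collect isotopic terms. The result $\sum_rc_r\,r$ is the Kauffman bracket at $-1$. It depends only on $\gamma$, and every $\SL_2$-representation satisfies
\[
-\tr\gamma=\sum_rc_r\prod_{\alpha}(-\tr\alpha),
\]
where $\alpha$ runs over the components of $r$; see \cite{Bul}. Each $r$ consists of peripheral curves and $d\ge0$ parallel simple curves, of class $\pm v$ say. Put $\eta_r=dv$, and let $\Pi_\gamma$ be the convex hull of the $\pm\eta_r$ with $c_r\ne0$. The construction is $\Gamma$-equivariant.

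Peripheral traces do not depend on $g$, so the trace identity gives $\ell_X(g\gamma)\le\max\|g\eta_r\|+O(1)$. Conversely, if $c_r\ne0$, then $gr$ occurs among the resolutions of every generic representative of $g\gamma$. Resolving does not increase length, so $\|g\eta_r\|\le\ell_X(g\gamma)$. The orbit of $\gamma$ is infinite, so $\Pi_\gamma\ne\{0\}$.

For uniqueness, take $g_n\eta=\eta+n\det(\eta,v)v$ with $v\in\mathcal P$. Then $\ell_X(g_n\gamma)/n\to\|v\|\max_{\eta\in\Pi_\gamma}\det(\eta,v)$, and these numbers determine $\Pi_\gamma$.
\end{proof}

We now check Examples \ref{ex}. For any pair $\mathsf A,\mathsf B$ as above,
\[
\tr(\mathsf A^i\mathsf B\mathsf A^j\mathsf B)=\lambda^{i+j}b_{11}^2+\lambda^{-i-j}b_{22}^2+(\lambda^{i-j}+\lambda^{j-i})b_{12}b_{21}.
\]
For odd $n\ge3$, compare $(i,j)=(n,0)$ with $(i,j)=(\frac{n+1}2,\frac{n-1}2)$, which gives a simple curve. We obtain
\[
\tr(\mathsf A^n\mathsf B^2)=2\cosh\bigl(\tfrac12\|nv+2v'\|\bigr)+(\lambda^n+\lambda^{-n}-\lambda-\lambda^{-1})b_{12}b_{21}.
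\]
By \eqref{eq:b} the last term is comparable to $\lambda^{n-2}$, uniformly in the basis. This identifies the polygon of $\ta^n\tb^2$. The polygon of $\ta^3\tb^3$ follows in the same way from the Cayley--Hamilton identity
\[
\tr(\mathsf A^3\mathsf B^3)=(\tr\mathsf{AB})^3+(1-2\tr[\mathsf A,\mathsf B])\tr\mathsf{AB}+(2-\tr[\mathsf A,\mathsf B])\tr\mathsf{AB}^{-1},
\]
whose three terms are positive. The intervals follow from their definition.

For a polygon $\Pi=-\Pi$ with non-empty interior and $g\in G=\SL_2(\RR)$, write
\[
|g|=\max_{\eta\in\Pi}\|g\eta\|,\qquad N_\Pi(L)=\#\{g\in\Gamma\mid|g|\le L\}.
\]
Write also $N_0(L)=\#\{v\in\mathcal P\mid\|v\|\le L\}$.

\begin{lemma}\label{lem:reduction}
If $\Pi=\Pi_\gamma$ has non-empty interior, then \eqref{C} is equivalent to an estimate $N_\Pi(L)=c'L^2+O(L)$. If $\Pi_\gamma$ is a segment, then \eqref{C} is equivalent to an estimate $N_0(L)=c'L^2+O(L)$.
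\end{lemma}

\begin{proof}
The stabilizer $\Gamma_\gamma$ of $\gamma$ preserves $\Pi_\gamma$. In the first case it is finite, and $\#\Gamma_\gamma\cdot N_X(\gamma,L)$ lies between $N_\Pi(L-C)$ and $N_\Pi(L+C)$ for a constant $C$. Now let $\Pi_\gamma=[-dv,dv]$. The stabilizer of $\{\pm v\}$ moves $\gamma$ through curves of bounded length, so it contains $\Gamma_\gamma$ with finite index $j$. Then $N_X(\gamma,L)$ lies between the numbers $\frac j2N_0((L\pm C)/d)$.
\end{proof}

\begin{lemma}\label{lem:vertex}
For each $v\in\mathcal P$ choose $v'$ and an irrational $\vartheta_v\in[\theta_-,\theta_+]$, with $(-v)'=-v'$ and $\vartheta_{-v}=\vartheta_v$. Then
\[
2N_\Pi(L)=\sum_{d}\ \sum_{v\in\mathcal P,\ d\|v\|\le L}w_d(\vartheta_v)+O(1).
\]
\end{lemma}

\begin{proof}
The linear form $\xi_v=\|v\|\det(\cdot,v'+\vartheta_vv)$ satisfies $|\xi_v|\le\|\cdot\|$, with equality at $v$. If $g\eta=d(\eta)v$, call the vertex $\eta$ \emph{active} for $g$ when it maximizes $\xi_v\circ g$ on $\Pi$. The elements $g$ with $g\eta=d(\eta)v$ form a coset of a unipotent cyclic group, and $\eta$ is active for exactly $\#(I_\eta\cap(\vartheta_v+\ZZ))$ of them. So the double sum counts the active pairs $(g,\eta)$ with $\|g\eta\|\le L$.

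A vertex with $\|g\eta\|=|g|$ is active. Conversely, let $\eta$ be active, put $R=\|g\eta\|$, and let $\eta'\ne\pm\eta$ be a vertex. As $\det(g\eta,g\eta')$ is bounded,
\[
g\eta'=\xi_v(g\eta')\,g\eta/R+O(1/R),\qquad|\xi_v(g\eta')|\le R.
\]
In particular $R\asymp|g|$. The lattice vectors $g(\eta\pm\eta')$ have norm at least the systole $s_0$, so $|\xi_v(g\eta')|\le R-s_0+O(1/R)$. Hence $\|g\eta'\|<R$ when $|g|$ is large. Thus all but finitely many $g$ have exactly two active vertices, and both realize $|g|$.
\end{proof}

\section{Determinant densities}\label{sec:densities}

Fix a polygon $\Pi$ with non-empty interior, and consider the norm $h(q)=\max_{\eta\in\Pi}\det(\eta,q)$. Let $S_1$ and $S_2$ be the unit circles of $\|\cdot\|$ and $h$, with the measures $\nu_1=|\det(p,dp)|$ and $\nu_2=|\det(q,dq)|$. For $g\in G$, let $D_g(u)$ be the density of the image of $\nu_1\otimes\nu_2$ under $(p,q)\mapsto\det(p,gq)$. It is an even function.

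A vertex $\eta=dv_0$ of $\Pi$ corresponds to the edge $\{(v_0'+yv_0)/d\mid y\in I_\eta\}$ of $S_2$, on which $\nu_2=dy/d^2$. Put $(v,v')=(gv_0,gv_0')$ and $H(x)=\|v'+xv\|$. Parametrize $S_1$ by $\pm(v'+xv)/H(x)$, so that $\nu_1=dx/H(x)^2$ and $\det(p,gq)=\pm(x-y)/(d\,H(x))$. Integrating in $y$ shows that the density exists, and that $D_g=\sum_\eta D_{g,\eta}$ with
\begin{equation}\label{eq:edge}
D_{g,\eta}(u)=\frac1d\sum_\pm\int_\RR\mathbf 1_{I_\eta}\bigl(x\pm ud\,H(x)\bigr)\frac{dx}{H(x)}.
\end{equation}

\begin{lemma}\label{lem:jump}
Let $g\in\Gamma$ and $L_0=\|g\eta\|$. Then $D_{g,\eta}$ is continuous on $[0,\infty)\setminus\{1/L_0\}$. If the numbers $\theta_\pm$ of the basis $(v,v')$ are not endpoints of $I_\eta$, then
\[
\lim_{\sigma\downarrow0}\Bigl(D_{g,\eta}(e^{-\sigma}/L_0)-D_{g,\eta}(e^{\sigma}/L_0)\Bigr)
=\frac1{L_0}\log\left|\frac{(y^+_\eta-\theta_-)(y^-_\eta-\theta_+)}{(y^-_\eta-\theta_-)(y^+_\eta-\theta_+)}\right|.
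\]
\end{lemma}

\begin{proof}
Since $H$ is strictly convex, $x\pm ud\,H(x)$ takes each value at most twice. So the part of \eqref{eq:edge} over any bounded interval $|x|\le x_0$ is continuous in $u$. Away from $u=1/L_0$ the integrand has locally uniformly bounded support, which proves the first claim.

Let $u=e^{\mp\sigma}/L_0$ and $x>x_0$, with $x_0$ large. Only the minus sign in \eqref{eq:edge} contributes, and
\[
x-ud\,H(x)=\theta_-+(1-e^{\mp\sigma})(x-\theta_-)+o(1)\qquad(x\to\infty),
\]
uniformly for small $\sigma$. Put $s=\sigma(x-\theta_-)$. While $s$ is less than half the distance from $\theta_-$ to $\partial I_\eta$, the two integrands agree. On the remaining range, dominated convergence shows that the difference tends to
\[
\frac1{L_0}\int_0^\infty\bigl(\mathbf 1_{I_\eta}(\theta_-+s)-\mathbf 1_{I_\eta}(\theta_--s)\bigr)\frac{ds}s
=\frac1{L_0}\log\left|\frac{y_\eta^+-\theta_-}{y_\eta^--\theta_-}\right|.
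\]
The range $x<-x_0$ gives the negative of the same expression at $\theta_+$.
\end{proof}

\subsection{Large matrices}

Let $g\in G$ with $R=|g|$ large. Choose a vertex $q_1$ of $\Pi$ with $\|gq_1\|=R$, and put $p_0=gq_1/R\in S_1$. Choose $p_1$ such that $\det(\cdot,p_1)\le\|\cdot\|$ with equality at $p_0$, and put $q_0=g^{-1}p_1/R$. For $\eta\in\Pi$ we have $\det(\eta,q_0)=\det(g\eta,p_1)/R\le1$, with equality at $q_1$. Hence $q_0\in S_2$. The frames $(p_0,p_1)$ and $(q_1,q_0)$ lie in a fixed compact subset of $G$, and we choose them measurably in $g$. In the coordinates $p=\alpha p_0+xp_1$ and $q=\beta q_0+yq_1$,
\begin{equation}\label{eq:det}
\det(p,gq)=\frac{\alpha\beta}R-Rxy,\qquad|\alpha|,|\beta|\le1\quad\text{on }S_1\times S_2.
\end{equation}

For a fixed small $c_0>0$, the set $S_1\cap\{|x|\le c_0\}$ consists of two arcs $\alpha=\pm\alpha_\pm(x)$. The functions $\alpha_\pm$ are concave and uniformly Lipschitz, have maximum $\alpha_\pm(0)=1$, and satisfy $\alpha_-(x)=\alpha_+(-x)$. On these arcs $\nu_1=P_\pm(x)\,dx$, where $P_\pm=\alpha_\pm-x\alpha_\pm'$ is monotone on each side of $0$. Define $\beta_\pm$ and $Q_\pm$ on $S_2$ in the same way. The sums $P=P_++P_-$ and $Q=Q_++Q_-$ are even.

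Let $\omega=\omega_g$ be the supremum of $|\alpha_\pm'|$ and $|\beta_\pm'|$ on $[-R^{-1/3},R^{-1/3}]$. On that interval,
\begin{equation}\label{eq:PQ}
0\le P_\pm(x)-1\le\omega|x|,\qquad0\le Q_\pm(y)-1\le\omega|y|.
\end{equation}
Put $\err(g)=(\omega_g+R^{-1/2})R^{-2}\log R$.

\begin{lemma}\label{lem:sum}
For $g_1,g_2$ in a compact set, the sum of $\err(g)$ over $g\in g_1^{-1}\Gamma g_2$ with $Y\le|g|\le2Y$ is $O(Y^{-1/3}\log Y)$. The Haar integral over $Y\le|g|\le2Y$ satisfies the same bound.
\end{lemma}

\begin{proof}
An element of $\Gamma$ is determined, up to $O(1)$ choices, by its longer column. The longer column of $g_1gg_2^{-1}$ makes an angle $O(Y^{-2})$ with $\pm g_1p_0$. Counting lattice points in a sector, we find $O(Y^{5/3})$ elements whose $p_0$ lies in a given arc of length $Y^{-1/3}$. Passing to inverses gives the same bound for $q_0$. The Cartan decomposition gives both bounds for Haar measure.

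Now $\omega_g$ is at most a constant times the turning of $S_1$ within distance $O(Y^{-1/3})$ of $p_0$, plus the same quantity for $S_2$ and $q_0$. Each curve has total turning $2\pi$. So the sum of the $\omega_g$ is $O(Y^{5/3})$, and there are $O(Y^2)$ terms.
\end{proof}

\begin{lemma}\label{lem:density}
Fix $U>0$. When $R=|g|$ is large enough, there is a number $C_g$ such that
\[
D_g(u)=C_g-\frac4R\log|u^2-R^{-2}|+\mathcal E_g(u),
\]
where, with constants depending on $U$,
\begin{enumerate}
\item $|\mathcal E_g(u)|\ll\err(g)$ for almost all $u\in[2/R,U]$;
\item $\int_{u_0/2}^{u_0}|\mathcal E_g(u)|\,du/u\ll\err(g)$ for all $0<u_0\le U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<u\le U$ put
\[
s_\pm=\frac{\pm R^{-1}-u}R,\qquad\rho=|s_-|^{1/2},\qquad\rho_0=|s_+|^{1/2}=\frac{|uR-1|^{1/2}}R.
\]
Until the last step we assume $|uR-1|\ge R^{-3/2}$, so that $R^{-7/4}\le\rho_0\le\rho\ll R^{-1/2}$. On the level set $\det(p,gq)=u$ we have $|xy|\le\rho^2$. We compute the part $D'$ of the density that comes from $|x|\le|y|$. The other part is symmetric.

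\emph{Step 1: solving for $x$.} Here $|x|\le\rho$, so $p$ lies on one of the two arcs, of sign $\varepsilon$ say. Let $\Omega_\varepsilon\subset S_2$ be the set of $q$ for which this arc contains a solution with $|x|\le|y|$. By \eqref{eq:det} and the intermediate value theorem, $\Omega_\varepsilon$ contains every $q$ with $|y|\ge\rho$. If $|x|\le|y|\le\rho$ and $q$ lies on the arc of sign $\varepsilon'$, then
\[
\det(p,gq)-u=R\bigl(s_{\varepsilon\varepsilon'}-xy+O(\omega|y|R^{-2})\bigr).
\]
Let $\Omega^0_\varepsilon$ be the complement in $S_2$ of the two short arcs $|y|<|s_{\varepsilon\varepsilon'}|^{1/2}$, $\varepsilon'=\pm$. The last formula shows that $\Omega_\varepsilon$ and $\Omega_\varepsilon^0$ differ only within distance $O(\omega R^{-2})$ of the four endpoints. In particular $|y|\ge\rho_0/2$ on $\Omega_\varepsilon$. There the $x$-derivative of \eqref{eq:det} is $-Ry(1+O(\omega/(R^2|y|)))$, so the solution $x_\varepsilon(q)$ is unique. For almost every $u$ we get
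\begin{equation}\label{eq:Dprime}
RD'(u)=\sum_\varepsilon\int_{\Omega_\varepsilon}P_\varepsilon(x_\varepsilon(q))\frac{d\nu_2}{|y|}+O\Bigl(\frac\omega{R^2\rho_0}\Bigr).
\end{equation}
For a bounded integrand, replacing $\Omega_\varepsilon$ by $\Omega_\varepsilon^0$ costs an error of the same size. Moreover, if we remove from $S_2$ the arcs $|y|<r_\pm\le c_0$, then the integral of $d\nu_2/|y|$ over what remains is
\begin{equation}\label{eq:log}
C_2-2\log(r_+r_-)-\sum_\pm\int_{|y|<r_\pm}(Q_\pm-1)\frac{dy}{|y|},
\end{equation}
where $C_2=O(1)$ depends only on $g$. Let $C_1$ be the corresponding constant for $S_1$.

\emph{Step 2: the range $uR\le2$.} Now $\rho\ll1/R$, and $P_\varepsilon(x_\varepsilon)=1+O(\omega\rho^2/|y|)$. By \eqref{eq:PQ}--\eqref{eq:log},
\[
RD'(u)=2C_2-2\log|s_+s_-|+O\bigl(\omega/(R^2\rho_0)\bigr).
\]

\emph{Step 3: the range $uR\ge2$.} Put $s=u/R$ and $t=1/(uR)\le\frac12$. Then $\rho_0\asymp\rho\asymp\sqrt s$ and $t\sqrt s\asymp1/(R^2\rho_0)$. By \eqref{eq:det}, $x_\varepsilon(q)$ lies between $-(1-t)s/y$ and $-(1+t)s/y$.

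We replace $x_\varepsilon(q)$ by $-s/y$ in \eqref{eq:Dprime}. On $|y|\ge c_0$ this costs $O(\omega s)$. On $\rho_0/2\le|y|\le c_0$, monotonicity bounds the change in $P_\varepsilon$ by $P_\varepsilon(-(1+t)s/y)-P_\varepsilon(-(1-t)s/y)$. The integral of this against $dy/|y|$ telescopes to $O(t\omega\sqrt s)$.

Next we pass to $\Omega_\varepsilon^0$ and move its endpoints to $|y|=\sqrt s$. The endpoints move by a factor $1+O(t)$, through a region where $P_\pm,Q_\pm=1+O(\omega\sqrt s)$. Therefore
\[
RD'(u)=\int_{|y|\ge\sqrt s}P(s/y)\frac{d\nu_2}{|y|}-2\log\frac{|s_+s_-|}{s^2}+O\Bigl(\frac\omega{R^2\rho_0}+\omega s\Bigr).
\]
Write $P=2+(P-2)$, and apply \eqref{eq:log} to the first term. In the second term, replace $\nu_2$ by the measure $2\,dy$ on all real $|y|\ge\sqrt s$. Since $|P(s/y)-2|\le2\omega s/|y|$ and $Q(y)-2=O(|y|)$ on $|y|\le c_0$, this costs $O(\omega s\log R)$. Substituting $x=s/y$, we obtain
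\begin{multline*}
RD'(u)=2C_2-2\log|s_+s_-|+2\int_{|x|<\sqrt s}(P-2)\frac{dx}{|x|}-2\int_{|y|<\sqrt s}(Q-2)\frac{dy}{|y|}\\
+O\Bigl(\frac\omega{R^2\rho_0}+\omega s\log R\Bigr).
\end{multline*}
The two integrals cancel when we add the part of the density that comes from $|y|\le|x|$.

\emph{Step 4: conclusion.} Take $C_g=(2C_1+2C_2+8\log R)/R$. In both ranges we have shown that
\[
|\mathcal E_g(u)|\ll\omega R^{-2}\bigl(|uR-1|^{-1/2}+\log R\bigr).
\]
This proves the lemma, except for the contribution to (2) of the window $|uR-1|<R^{-3/2}$.

The pairs $(p,q)$ with determinant in this window have measure $O(R^{-7/2}\log R)$. Indeed, for a large constant $C$, the pairs with $|x|,|y|\le CR^{-2}$ have measure $O(R^{-4})$. If $|y|\ge\max(|x|,CR^{-2})$, the $x$-derivative of \eqref{eq:det} has constant sign and modulus at least $R|y|/2$, so $x$ is confined to a set of length $O(R^{-7/2}/|y|)$. The remaining case is symmetric. Hence the integral of $D_g\,du/u$ over the window is $O(R^{-5/2}\log R)$. The two explicit terms satisfy the same bound.
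\end{proof}

\subsection{Summing over the group}

Write $\hat\psi(z)=\int\psi(\sigma)e^{-z\sigma}d\sigma$ and $\psi_r(\sigma)=r\psi(r\sigma)$. A \emph{test function} is a function $\psi\in C_c^\infty(\RR)$ such that $\hat\psi$ vanishes to order at least four at $0$. Define
\[
k_{\psi,\tau}(g)=\int_\RR\psi(\tau-\sigma)D_g(e^{-\sigma})\,d\sigma,\qquad S_\psi(\tau)=\sum_{g\in\Gamma}k_{\psi,\tau}(g).
\]
The function $k_{\psi,\tau}$ is the integral of a smooth function of $\det(p,gq)$, so it is continuous on $G$.

Let $f_\psi$ be the convolution of $\psi$ with $-\log|1-e^{2\sigma}|$. Since $\psi$ annihilates affine functions, $f_\psi$ and its derivatives are $O(e^{-2|\sigma|})$. The classical Mellin transform of $\log|1-x|$ gives
\begin{equation}\label{eq:fhat}
\hat f_\psi(z)=-\frac\pi z\cot\Bigl(\frac{\pi z}2\Bigr)\hat\psi(z)\qquad(|\re z|<2).
\end{equation}
In particular $\hat f_\psi(1)=0$.

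\begin{proposition}\label{prop:geometric}
Let $\psi$ be a test function.
\begin{enumerate}
\item The function $k_{\psi,\tau}$ lies in $L^1(G)$, and $\sum_{g\in\Gamma}k_{\psi,\tau}(g_1^{-1}gg_2)$ converges absolutely and locally uniformly.
\item As $\tau\to\infty$, we have $S_\psi(\tau)=4\sum_{g\in\Gamma}|g|^{-1}f_\psi(\tau-\log|g|)+o(1)$.
\item If $\psi$ is odd and $L_0$ is regular, then $S_{\psi_r}(\log L_0)\to-L_0^{-1}J(L_0)\int_0^\infty\psi$ as $r\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:density}(2), uniformly for $\tau$ bounded below and $|g|$ large,
\[
k_{\psi,\tau}(g)=4|g|^{-1}f_\psi(\tau-\log|g|)+O(\err(g)).
\]
For fixed $\tau$ the first term is $O(|g|^{-3})$, so (1) follows from Lemma \ref{lem:sum}. For fixed $g\in\Gamma$, both $k_{\psi,\tau}(g)$ and the first term tend to $0$ as $\tau\to\infty$, because $D_g$ is continuous at $0$ and $\int\psi=0$. Dominated convergence gives (2).

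For (3), the functions $\psi_r$ with $r\ge1$ have uniformly bounded supports and $L^1$-norms. On a compact range of $u>0$, Lemma \ref{lem:density}(1) gives $D_g(u)=C_g-\frac8R\log u+O(\err(g))$. So $k_{\psi_r,\log L_0}(g)\ll\err(g)$ for large $|g|$, uniformly in $r$, and we may pass to the limit term by term. Lemma \ref{lem:jump} computes each limit. Only pairs $(g,\eta)$ with $\|g\eta\|=L_0$ contribute. When $\eta$ and $g\eta$ are fixed, the pair $(\theta_-,\theta_+)$ runs through all its integer translates. The product formula for the sine turns the resulting sum into $J(L_0)$.
\end{proof}

\section{Spectral expansion}\label{sec:spectral}

Let $V_z$ be the space of even functions on $\RR^2\setminus\{0\}$ that are homogeneous of degree $-1-z$, with the action $\pi_z(g)\phi=\phi\circ g^{-1}$. We identify $V_z$ with the even $L^2$-functions on the Euclidean unit circle. Put
\[
m(z)=\int_0^{2\pi}|\sin\theta|^{z-1}d\theta=2\sqrt\pi\,\frac{\mathit\Gamma(z/2)}{\mathit\Gamma((z+1)/2)}.
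\]
We use the following standard facts; see \cite{Lang,Bor}.
\begin{enumerate}
\item[(F1)] For $\re z>0$, the operator $U_z\phi(w)=m(z)^{-1}\int\phi(p)|\det(p,w)|^{z-1}dp$ intertwines $V_z$ with $V_{-z}$. It multiplies $e^{2in\theta}$ by $\prod_{j=0}^{|n|-1}\frac{2j+1-z}{2j+1+z}$, so it extends to a unitary operator for $z\in i\RR$. The form $B_z(\phi,\phi')=\int(U_z\phi)\phi'$ is symmetric and $G$-invariant.
\item[(F2)] The Plancherel measure of $G/\{\pm I\}$ is a constant multiple of $|m(it)|^{-2}dt$ on the representations $\pi_{it}$, $t>0$, together with atoms at the discrete series.
\item[(F3)] The space $L^2(\Gamma\backslash G)$ is the orthogonal sum of the constants, of discrete series representations, of cuspidal copies of $V_{it_j}$, and of a continuous part. The $t_j$ are real and positive, and $O(Y^2)$ of them are at most $Y$. The continuous part is $\int_0^\infty V_{it}\,dt$. It is realized, up to a constant factor, by the continuation of $\Eis(g,\phi,z)=\sum_{v\in\mathcal P}\phi(g^{-1}v)$, for trigonometric polynomials $\phi$. Also $\Eis(g,U_{it}\phi,-it)=\epsilon(t)\Eis(g,\phi,it)$, with $|\epsilon(t)|=1$.
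\end{enumerate}

We need Eisenstein series of less regular vectors. If $F$ is continuous and compactly supported on $\RR^2$, and its Hessian is a measure, then
\begin{equation}\label{eq:EM}
\Bigl|\sum_{v\in\ZZ^2}F(v)-\int F\Bigr|\ll\int|\nabla^2F|.
\end{equation}
To see this, write the Dirac comb in each variable as $1+\kappa_0$. The distribution $\kappa_0$ is both a first and a second derivative of bounded functions. Expand the product and integrate by parts twice.

Let $\phi\in V_z$ be such that $\phi''$ is a measure on the circle, and put $\|\phi\|_*=\|\phi\|_\infty+\int|\phi''|$. Cut the series
\begin{equation}\label{eq:series}
\zeta(1+z)\Eis(g,\phi,z)=\sum_{v\ne0}\phi(g^{-1}v)
\end{equation}
into smooth pieces supported on $\|v\|\asymp2^n$. For $g$ in a compact set, \eqref{eq:EM} and the trivial bound show that the $n$th piece differs from the corresponding integral by
\[
O\bigl(2^{-n\re z}\min\{2^n\|\phi\|_\infty,\ 2^{-n}(1+|z|)^2\|\phi\|_*\}\bigr).
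\]
The integrals add up to a meromorphic function with at most a simple pole, at $z=1$. So \eqref{eq:series} continues to $\re z>-1$, with no other pole and with polynomial growth in vertical strips. On the imaginary axis,
\begin{equation}\label{eq:eisbound}
|\zeta(1+it)\Eis(g,\phi,it)|\ll(1+|t|)\,\|\phi\|_\infty^{1/2}\|\phi\|_*^{1/2}.
\end{equation}
By convexity, the vectors $\phi_1^z=\|\cdot\|^{-1-z}$ and $\phi_2^z=h^{-1-z}$ satisfy $\|\phi_i^z\|_*\ll(1+|z|)^2$ in vertical strips. In particular,
\[
Z_1(s)=\sum_{v\ne0}\|v\|^{-s}\quad\text{and}\quad Z_2(s)=\sum_{v\ne0}h(v)^{-s}
\]
continue to $\re s>0$. Recall also that $1/\zeta(s)\ll\log(2+|s|)$ for $\re s\ge1$.

\begin{proposition}\label{prop:spectral}
For every test function we have $S_\psi=M_\psi+E_\psi$. Here $M_\psi(\tau)$ is an absolutely convergent series $\sum_{j,\pm}c_j^\pm e^{\pm it_j\tau}$, and
\[
E_\psi(\tau)=\int_\RR\hat\psi(it)e^{it\tau}\kappa(t)\frac{Z_1(1+it)Z_2(1+it)}{\zeta(1+it)^2}\,dt.
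\]
The function $\kappa$ is independent of $X$, $\Pi$ and $\psi$, and $|\kappa(t)|\ll|t|^{-3}+|t|^{-3/2}$.
\end{proposition}

\begin{proof}
Write $k=k_{\psi,\tau}$. Right convolution by $k$ on $L^2(\Gamma\backslash G)$ has the kernel $\sum_gk(g_1^{-1}gg_2)$, which is continuous by Proposition \ref{prop:geometric}(1). We show that each part of (F3) contributes a continuous kernel, and then set $g_1=g_2=I$.

\emph{The Fourier transform of $k$.} In polar coordinates $\nu_1=\|\cdot\|^{-2}d\theta$ and $\nu_2=h^{-2}d\theta$. So, for $\re z>0$,
\[
\iint|\det(p,gq)|^{z-1}d\nu_1d\nu_2=m(z)B_z(\phi_1^z,\pi_z(g)\phi_2^z).
\]
Apply Mellin inversion and move the contour to the imaginary axis. This gives
\[
k(g)=\int_\RR F(it)B_{it}(\phi_1^{it},\pi_{it}(g)\phi_2^{it})\frac{dt}{|m(it)|^2},\qquad F(z)=\frac1{4\pi}\hat\psi(z)e^{z\tau}m(z)^2m(-z).
\]
The function $F$ is holomorphic for $|\re z|<2$ and decays rapidly on vertical lines. Let $A_z$ be the rank-one operator $\phi\mapsto B_z(\phi,\phi_2^z)\phi_1^z$. The matrix coefficient above is $\tr(A_{it}\pi_{it}(g)^{-1})$, so the formula expresses $k$ as an inverse Plancherel transform. By (F2), $k$ acts as zero on the discrete series, and for an absolute constant $c_1$,
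\begin{equation}\label{eq:FT}
\pi_{it}(k)=c_1\bigl(F(it)A_{it}+F(-it)U_{it}^{-1}A_{-it}U_{it}\bigr).
\end{equation}
This holds for almost all $t>0$, hence for all $t>0$ by continuity.

\emph{The constants.} Spherical functions are bounded for $|\re z|\le1$. So $z\mapsto\int\pi_z(k)1$ is continuous on that strip and holomorphic inside it. By \eqref{eq:FT} it equals $c_1\sum_\pm F(\pm z)\int\phi_1^{\pm z}\int\phi_2^{\pm z}$. Since $m(-1)=0$, we have $F(\pm1)=0$. Taking $z=1$ gives $\int_Gk=0$.

\emph{The cusp forms.} Let $\iota:V_{it}\to L^2(\Gamma\backslash G)$ be an equivariant isometric embedding. We use an argument of Bernstein and Reznikov \cite{BR}. The squared norm of the functional $\phi\mapsto\iota\phi(g)$ on the Sobolev space $H^1$ of the circle is comparable to $\sum_n|\iota(e^{2in\theta})(g)|^2/(1+n^2)$. Its integral over $\Gamma\backslash G$ is $O(1)$, so it is $O(1)$ at some point of a fixed compact set. For $g$ in a compact set, $\pi_{it}(g)$ has norm $O(1+|t|)$ on $H^1$. Hence, locally uniformly in $g$,
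\[
|\iota\phi(g)|\ll(1+|t|)\|\phi\|_{H^1}.
\]
The vectors defining the rank-one operators in \eqref{eq:FT} have $H^1$-norm $O(1+|t|)$. So the kernels of the cuspidal summands are continuous, and their sum converges absolutely and locally uniformly. They depend on $\tau$ only through the factors $e^{\pm it_j\tau}$. This gives $M_\psi$.

\emph{The continuous part.} By (F3) and \eqref{eq:FT}, its kernel is a constant multiple of
\[
\int_\RR F(it)\epsilon(t)\Eis(g_1,\phi_1^{it},it)\Eis(g_2,\phi_2^{it},it)\,dt.
\]
This is immediate if the vectors $\phi_i^{it}$ in \eqref{eq:FT} are replaced by their Fej\'er means. Those means converge uniformly and do not increase $\|\cdot\|_*$, so \eqref{eq:eisbound} lets us pass to the limit, locally uniformly in $g_1,g_2$. At the identity we obtain $E_\psi$, with $|\kappa(t)|$ proportional to $|m(it)|^3$. Stirling's formula gives the bound.
\end{proof}

Let $V$ be the area of the unit ball of $\|\cdot\|$, and put
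\[
\Delta(L)=\#\{v\in\ZZ^2\setminus\{0\}\mid\|v\|\le L\}-VL^2.
\]

\begin{lemma}\label{lem:meansquare}
As $Y\to\infty$, we have $\int_Y^{2Y}|Z_1(1+it)|^2dt=o(Y^2)$.
\end{lemma}

\begin{proof}
We first show that $\Delta(L)=o(L)$. Let $\Phi$ be the Fourier transform of the indicator function of the unit ball. By strict convexity, the length of the chords in a fixed direction is an absolutely continuous function on $\RR$. So $L\Phi(Ln)\to0$ for each $n\ne0$, while $L\Phi(Ln)\ll1/\|n\|$. Mollifying at a fixed scale $\varepsilon$ and applying Poisson summation gives $\Delta(L)=O(\varepsilon L)+o(L)$, as required.

Thus $\Theta(\sigma)=e^{-\sigma}\Delta(e^\sigma)$ is bounded and tends to $0$ at $+\infty$. For $0<\re z<1$ we have $\hat\Theta(z)=Z_1(1+z)/(1+z)$. Choose $\chi\in C_c^\infty(\RR)$ with $\int\chi=0$ and $\hat\chi(it)\ne0$ for $1\le t\le2$. Put $\Theta^Y=\chi_Y*\Theta$. We claim that
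\[
\int_{-\infty}^\sigma|\Theta^Y|\ll\frac{e^\sigma}Y,\qquad|\Theta^Y(\sigma)|\ll Ye^{-\sigma}.
\]
The first bound holds because $\Theta$ has total variation $O(e^\sigma)$ on $(-\infty,\sigma]$. For the second, write $L=e^\sigma$. Then $\Theta^Y(\sigma)=\sum_{v\ne0}F(v)-\int F$ with $F(v)=L^{-1}F_0(\|v\|/L)$. The function $F_0$ is bounded, and is locally constant outside an interval of length $O(1/Y)$ about $1$. On that interval $F_0'\ll Y$ and $F_0''\ll Y^2$. So $\int|\nabla^2F|\ll Y/L$, and \eqref{eq:EM} applies.

By these bounds, the integral of $|\Theta^Y|^2$ over $|\sigma-\log Y|>C$ is $O(e^{-C})$. For fixed $C$, the integral over the remaining interval tends to $0$ as $Y\to\infty$. Hence $\|\Theta^Y\|_2\to0$. The transform of $\Theta^Y$ at $it$ is $\hat\chi(it/Y)Z_1(1+it)/(1+it)$, so Plancherel's theorem finishes the proof.
\end{proof}

\section{Counting}\label{sec:counting}

\subsection{Unbounded errors}

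\criterion*

\begin{proof}
Put $\Pi=\Pi_\gamma$. By Lemma \ref{lem:reduction}, it is enough to derive a contradiction from $N_\Pi(L)=cL^2+O(L)$.

\emph{Step 1: comparison with squares.} Let $\Pi_0$ be the square with vertices $\pm(1,0),\pm(0,1)$. Each of the four intervals of $d\Pi_0$ is $[-1,1]$. So $d\Pi_0$ has $w_d=8$ and $W_d=0$. Let $\bar w_d=\int_0^1w_d$ be the mean weights of $\Pi$. For any quantity $Q$ attached to polygons, write
\[
Q^*=Q(\Pi)-\sum_d\frac{\bar w_d}8\,Q(d\Pi_0).
\]
The number $L_0$ is regular for all the squares that occur, and $J^*(L_0)=J(L_0)$.

The lattice points with $h(v)=n$ lie on $nS_2$. The half-open edge of $nS_2$ corresponding to $\eta$ contains none of them unless $d=d(\eta)$ divides $n$. In that case it contains $\frac nd|I_\eta|$ of them, plus a periodic function of $n$. The linear terms cancel in $Z_2^*$, so
\[
Z_2^*(s)=\sum_{n\ge1}a_nn^{-s}\qquad\text{with }(a_n)\text{ periodic.}
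\]

\emph{Step 2: an upper bound for $M_\psi^*$.} Put $K_\psi=f_\psi+f_\psi'$. For any polygon, integration by parts gives
\[
\sum_{g\in\Gamma}|g|^{-1}f_\psi(\tau-\log|g|)=\int K_\psi(\tau-\sigma)e^{-\sigma}N_\Pi(e^\sigma)\,d\sigma.
\]
A term $cL^2$ contributes nothing, since $\hat K_\psi(1)=0$. For $\Pi$ itself, our assumption therefore bounds this sum by $C\|K_\psi\|_1$, with $C$ independent of $\psi$ and $\tau$.

For $d\Pi_0$ the sum tends to $0$ as $\tau\to\infty$. Indeed, $N_{d\Pi_0}(L)=4N_0(L/d)+O(1)$ by Lemma \ref{lem:vertex}, and
\[
\sum_{v\in\mathcal P}\|v\|^{-1}f_\psi(\tau-\log\|v\|)=\frac1{2\pi i}\int_{\re z=3/2}\hat f_\psi(z)e^{z\tau}\frac{Z_1(1+z)}{\zeta(1+z)}\,dz.
\]
We can move the contour to $\re z=0$ without meeting a pole, and then apply the Riemann--Lebesgue lemma.

The same lemma gives $E_\psi^*(\tau)\to0$. The function $M_\psi^*$ is uniformly almost periodic, so the supremum of its modulus equals the upper limit at $+\infty$. Propositions \ref{prop:geometric}(2) and \ref{prop:spectral} now give, for every test function,
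\begin{equation}\label{eq:upper}
|M_\psi^*(\log L_0)|\le4C\|K_\psi\|_1.
\end{equation}

\emph{Step 3: the Eisenstein term is negligible.} For $Y\le t\le2Y$, partial summation gives $Z_2^*(1+it)=\sum_{n\le Y}a_nn^{-1-it}+O(1)$. Apply the mean value theorem $\int_Y^{2Y}|\sum c_nn^{-it}|^2dt\ll\sum|c_n|^2(Y+n)$ of \cite{MV} to the square of this polynomial. It gives $\int_Y^{2Y}|Z_2^*(1+it)|^4dt\ll Y$.

By \cite{BIR}, $\int_1^Y|\zeta(1+it)|^{2k}dt\ll_kY$ for every real $k$. We use $k=-4$. With Lemma \ref{lem:meansquare} and H\"older's inequality,
\[
\int_Y^{2Y}\left|\kappa(t)\frac{Z_1(1+it)Z_2^*(1+it)}{\zeta(1+it)^2}\right|dt\ll Y^{-3/2}\cdot o(Y)\cdot Y^{1/4}\cdot Y^{1/4}=o(1).
\]
Negative $t$ are treated in the same way. For $|t|\le1$ the integrand is $O(t^{-2})$. Since $|\hat\psi(it/r)|\ll\min\{|t/r|^4,|r/t|\}$, summing over dyadic ranges shows that $E^*_{\psi_r}(\log L_0)\to0$ as $r\to\infty$.

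\emph{Step 4: the contradiction.} Take $\psi=\varphi''''$, where $\varphi\in C_c^\infty(\RR)$ is odd and $\varphi'''(0)=1$. Then $\psi$ is an odd test function with $\int_0^\infty\psi=-1$. The average $\Psi^Y=\int_1^Y\psi_r\,dr/r$ is again a test function. By Proposition \ref{prop:geometric}(3) and Step 3,
\begin{equation}\label{eq:lower}
M^*_{\Psi^Y}(\log L_0)=\int_1^Y(S^*_{\psi_r}-E^*_{\psi_r})(\log L_0)\frac{dr}r=\Bigl(\frac{J(L_0)}{L_0}+o(1)\Bigr)\log Y.
\end{equation}

It remains to show that $\|K_{\Psi^Y}\|_1$ is bounded. By \eqref{eq:fhat},
\[
\hat K_{\psi_r}(it)=\pi\hat\psi(it/r)\,\frac{1+it}t\coth\frac{\pi t}2=\pi\hat\psi(it/r)\bigl(i\operatorname{sgn}t+b(t)\bigr),
\]
where $|b(t)|+|tb'(t)|\ll|t|^{-1}+t^{-2}$. The $L^1$-norm of a function is at most a constant times the $H^1$-norm of its Fourier transform, and it does not change when the transform is dilated. The function $t\mapsto\hat\psi(it)b(rt)$ has $H^1$-norm $O(1/r)$. So the terms involving $b$ contribute $O(1)$ to $\|K_{\Psi^Y}\|_1$. For the other terms,
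\[
\int_1^Y\hat\psi(it/r)\operatorname{sgn}t\,\frac{dr}r=\Xi(t/Y)-\Xi(t),\qquad\Xi(t)=\int_{|t|}^\infty\hat\psi(is)\frac{ds}s,
\]
and $\Xi\in H^1(\RR)$. Hence $\|K_{\Psi^Y}\|_1=O(1)$, and \eqref{eq:lower} contradicts \eqref{eq:upper}.
\end{proof}

\mainthm*

\begin{proof}
Let $n\ge5$ be odd, and put $s=1/(2n-4)$. By Examples \ref{ex},
\[
W_1(\theta)=2\log\left|\frac{\cos\pi(\theta-s)}{\cos\pi(\theta+s)}\right|.
\]
The only other value of $d(\eta)$ is $n-2$. It plays no role when $L_0$ is less than $n-2$ times the systole.

On the modular torus, take $L_0$ to be the systole. It is realized by three simple geodesics of trace $3$, which form a Farey triple. If $\mathsf A$ is one of them, the other two can be taken to be $\mathsf B$ and $\mathsf{AB}$. Their traces are equal, so $\theta=\frac12$. By \eqref{eq:theta}, $\theta_\pm=\frac12\pm\frac\delta2$, where
\[
\delta=\frac{\log(9/5)}{\log((3+\sqrt5)/2)}=0.610\ldots
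\]
As $s\le\frac16$, we have $0<\frac\delta2-s<\frac\delta2+s<\frac12$. So $L_0$ is regular, and
\[
J(L_0)=24\log\frac{\sin\pi(\delta/2+s)}{\sin\pi(\delta/2-s)}>0.
\]
Theorem \ref{thm:criterion} applies.

Now let $X$ be arbitrary. If $\|v\|$ is large, then $\theta_\pm(v)\notin\ZZ$. Otherwise we could choose $v'$ so that $b_{11}=1$ or $b_{22}=1$. By \eqref{eq:b}, $\tr\mathsf B$ would then be close to $2$, contradicting the positivity of the systole.

Take a large $L_0$ of the form $\|v\|$ with $v\in\mathcal P$. Let $\mathcal A$ be the multiset in $\RR/\ZZ$ formed by $\theta_-(v)$ and $-\theta_+(v)$, over all $v\in\mathcal P$ of norm $L_0$. It has $O(L_0^2)$ elements, while $\delta=\delta(L_0)$ is exponentially small. We may therefore fix $L_0$ with $0<\delta<1/\#\mathcal A$. Then $\mathcal A+\delta\ne\mathcal A$.

For all large $n$, the number $L_0$ is regular and
\[
e^{J(L_0)}=\prod_{\theta\in\mathcal A}\cos^2\pi(\theta-s)\Big/\prod_{\theta\in\mathcal A+\delta}\cos^2\pi(\theta-s).
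\]
The two products are trigonometric polynomials in $s$ with different multisets of zeros. They agree at only finitely many $s\in[0,1]$. So $J(L_0)\ne0$ for large $n$, and Theorem \ref{thm:criterion} applies again.
\end{proof}

\subsection{Almost every metric}

For the balanced curves we need \eqref{C} for simple curves. We need it only for almost every metric, where a short argument suffices.

\begin{lemma}\label{lem:simple}
For almost every $X\in\mathcal T(\ell_\partial)$, we have $N_0(L)=VL^2/\zeta(2)+O(L)$.
\end{lemma}

\begin{proof}
Write $|v|_2$ for the Euclidean norm. By Wolpert's formula \cite{Wol}, the measure $\ell\,d\ell\,d\theta$ does not depend on the basis $(v,v')$. On a compact set of metrics we have $\ell\ll|v|_2$. If we choose $|v'|_2\le|v|_2$, then also $|\theta|\ll1$, because $\|v'\|\ge\ell\max(-\theta_-,\theta_+)$. So the metrics in that set with $\operatorname{dist}(j\theta_\pm(v),\ZZ)<\varepsilon$ have measure $O(\varepsilon|v|_2^2)$. By the Borel--Cantelli lemma, almost every $X$ satisfies
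\begin{equation}\label{eq:dioph}
\operatorname{dist}(j\theta_\pm(v),\ZZ)\gg j^{-2}\|v\|^{-5}\qquad(j\ge1,\ v\in\mathcal P).
\end{equation}

Fix such an $X$, and put $Y=2\log L$ with $L$ large. Order the primitive vectors of norm at most $Y$ cyclically. Two consecutive ones, $v$ and $w$, span a triangle with no further lattice points. So they form a basis, and $\|v+w\|>Y$. The rays through all these vectors $v$ and $v+w$ cut the plane into $O(Y^2)$ cones. Each cone is spanned by a basis $(v,v')$ with
\[
\|v\|\le Y,\qquad\|v'-v\|\le Y<\|v'\|\le2Y.
\]

Assume $\det(v,v')=1$; the other case is the same with $\theta_+$ in place of $\theta_-$. From $\|v'\|>\|v'-v\|$ we get $b_{11}>b_{22}$, and \eqref{eq:b} gives $b_{11}b_{22}=O(1)$. Hence $b_{11}=e^{\|v'\|/2}(1+O(e^{-Y}))$, that is, $H(0)+\ell\theta_-=O(L^{-2})$. Since $H(x)-\ell(x-\theta_-)$ decreases to $0$,
\[
\|xv+yv'\|=\ell(x-y\theta_-)+O(yL^{-2})\qquad(x,y\ge0).
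\]
So the part of the ball of radius $L$ in this cone lies between two triangles $\{x,y\ge0,\ x-y\theta_-\le t\}$ with $t=L/\ell+O(1/L)$. Their areas differ by $O(1)$.

Count the lattice points of such a triangle by rows, giving weight $\frac12$ to the two rays. The result is
\[
\text{area}-\sum_{0\le y\le t/|\theta_-|}\bigl(\{t+y\theta_-\}-\tfrac12\bigr)+O(Y).
\]
Let $j$ be the largest denominator of a convergent of $\theta_-$ with $j\le L^{2/3}$. Then $\operatorname{dist}(j\theta_-,\ZZ)\le L^{-2/3}$, so $j\gg L^{1/3}Y^{-5/2}$ by \eqref{eq:dioph}. By the Denjoy--Koksma inequality, any $j$ consecutive terms of the sum add up to $O(1)$. The whole sum is therefore $O(L/j+j)=O(L^{2/3}Y^{5/2})$.

Adding over the cones gives $\Delta(L)\ll L^{3/4}$. M\"obius inversion now yields
\[
N_0(L)=\sum_{n\le L/s_0}\mu(n)\bigl(VL^2/n^2+\Delta(L/n)\bigr)=\frac{VL^2}{\zeta(2)}+O(L),
\]
where $s_0$ is the systole.
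\end{proof}

\dichotomy*

\begin{proof}
By Lemmas \ref{lem:reduction} and \ref{lem:vertex}, every balanced curve satisfies \eqref{C} on the metrics of Lemma \ref{lem:simple}.

Let $\gamma$ be unbalanced, and choose $d$ with $w_d$ non-constant. Then $W_d(\theta)=\sum_yn_y\log|\sin\pi(y-\theta)|$, where $y$ runs over the discontinuities of $w_d$ on $\RR/\ZZ$ and $-n_y\ne0$ is the jump at $y$. This is a non-empty finite set of rational points.

Use the coordinates $(\ell,\theta)$ of $v=(1,0)$, and put $L_0=d\ell$. Consider the metrics such that:
\begin{enumerate}
\item the only pairs $(d',w)\in\ZZ_{\ge1}\times\mathcal P$ with $d'\|w\|=L_0$ are $(d,\pm v)$;
\item $L_0$ is regular;
\item $W_d(\theta-\delta(\ell)/2)\ne W_d(\theta+\delta(\ell)/2)$.
\end{enumerate}
They form an open set, on which $J(L_0)\ne0$. By Theorem \ref{thm:criterion}, \eqref{C} fails there.

This set has full measure. The function $\delta$ is strictly decreasing, so $\delta(\ell)$ is irrational for all but countably many $\ell$. Fix such an $\ell$. For $w\ne\pm v$, the length $\|w\|$ is an unbounded analytic function of $\theta$, so (1) excludes countably many $\theta$. Given (1), so does (2). In (3), the singularities of the two sides cannot coincide, since $\delta(\ell)$ is irrational. Their difference is therefore analytic and unbounded between consecutive singularities, and it has countably many zeros. Fubini's theorem gives the claim.

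There are countably many curves, so the theorem follows.
\end{proof}

\end{document}
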